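\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\lr}{\leftrightarrow}

\title{Sharpness of the easy-axis transition in the classical\\ Heisenberg and XY models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a decision-tree inequality for measures that mix binary and continuous variables and are monotonic only along certain orders of exploration. We apply it to the classical Heisenberg (XYZ) and XY ferromagnets on an arbitrary transitive graph, with the following consequences.
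\begin{itemize}
\item As the coupling along one axis increases, the model passes at a single point from exponential decay to spontaneous magnetization along that axis. Beyond this point the magnetization grows at least linearly.
\item The same holds as a function of the temperature when the axial coupling exceeds the sum of the transverse ones. This includes the ferromagnetic XY model with any nonzero anisotropy.
\item An isotropic XY or Heisenberg model whose correlations do not decay exponentially is ordered by an arbitrarily weak easy-axis anisotropy.
\end{itemize}
This extends to two and three components the sharpness theorems known for scalar spins.
\end{abstract}

\section{Introduction}

\subsection{An OSSS inequality for partially monotonic measures}

A decision tree reads the coordinates of a random input one at a time, choosing each new coordinate from the values already seen, until the value of a function $f$ is known. O'Donnell, Saks, Schramm and Servedio \cite{OSSS} proved, for product measures, that if each coordinate is unlikely to be read then the total influence of $f$ is much larger than its variance. Duminil-Copin, Raoufi and Tassion \cite{DRT} extended this to monotonic measures on $\{0,1\}^E$ and deduced that the random-cluster and Potts models have sharp phase transitions.

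When spins have a random length, the associated random-cluster measure is in general no longer monotonic. Gunaratnam, Krachun and Panagiotis \cite{GKP}, for the Blume--Capel model, and Panagiotis and Veitch \cite{PV}, for real-valued spins, observed that enough monotonicity survives if an edge is read only after the lengths at its endpoints. We work in a framework of this kind.

Let $I$ be a finite set and $\Omega=\prod_{i\in I}\Omega_i$, where each $\Omega_i$ is $\{0,1\}$ or $[0,1]$. Write $X=(X_i)_{i \in I}$ for the coordinates. Fix a family $\cA$ of subsets of $I$, called \emph{admissible}, which contains $\emptyset$ and $I$. A probability measure $\mu$ on $\Omega$ is \emph{$\cA$-monotonic} if, for all $A\in\cA$ and $\xi\in\prod_{i\in A}\Omega_i$, there is a probability measure $\mu^\xi$ on $\{X_A=\xi\}$, depending measurably on $\xi$, such that
\begin{itemize}
\item[(a)] $\mu^\emptyset=\mu$, and $\mu^\xi=\int\mu^{X_{A'}}\,d\mu^\xi$ for every admissible $A'\supset A$;
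\item[(b)] if $\xi\le\xi'$, then $\mu^\xi$ is stochastically dominated by $\mu^{\xi'}$.
\end{itemize}
Thus the $\mu^\xi$ are conditional laws of $\mu$. For $M\ge1$, we say that $\mu$ is \emph{$M$-regular} if in addition
\begin{itemize}
\item[(c)] whenever $i\notin A$, both $A$ and $A\cup\{i\}$ are admissible, and $\Omega_i=[0,1]$, the law of $X_i$ under $\mu^\xi$ has a density bounded by $M$.
\end{itemize}

An \emph{admissible decision tree} for $f$ produces an ordering $e_1,\dots,e_n$ of $I$. The index $e_s$ is a measurable function of $e_{[s-1]}=(e_1,\dots,e_{s-1})$ and of $X_{e_{[s-1]}}$, and every set $\{e_1,\dots,e_s\}$ is admissible. The tree comes with a stopping time $\tau$ for this exploration, such that $f(x)=f(X)$ for every $x$ that agrees with $X$ on $e_{[\tau]}$. The \emph{revealment} of $i$ is $\delta_i=\mu[i\in\{e_1,\dots,e_\tau\}]$.

\begin{theorem}\label{thm:OSSS}
Let $\mu$ be $\cA$-monotonic and $M$-regular. For every measurable increasing $f:\Omega\to[0,1]$ and every admissible decision tree for $f$,
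\[
\Var_\mu(f)\le 2M\sum_{i\in I}\delta_i\,\Cov_\mu(f,X_i).
\]
\end{theorem}

The inequality of \cite{PV} also allows continuous variables, and only the covariances with the edges appear in it. It assumes that setting the length of a spin to zero is no worse for $f$ than closing all edges at that spin. For vector spins, setting one component to zero also strengthens the interaction between the other components. This works against $f$, and we see no reason for the assumption to hold. Theorem~\ref{thm:OSSS} does without it, at the price of keeping the covariances with the continuous variables.

\subsection{Sharpness for vector spin models}

Let $\bbG$ be an infinite, connected, locally finite, vertex-transitive graph with degree $D$, distance $d$ and origin $o$. Write $\Lambda_n(x)$ and $\partial\Lambda_n(x)$ for the ball and the sphere of radius $n$ around $x$. We omit $x$ when $x=o$.

A phase transition is called sharp if correlations decay exponentially all the way up to the point where order appears, so that there is no intermediate phase. For the Ising and $\varphi^4$ models this was proved by Aizenman, Barsky and Fern\'andez \cite{ABF}; see also \cite{DT}. General real-valued spins were treated recently in \cite{PV}, and \cite{EHL} gives another approach. For vector spins some hypothesis is needed, since the planar XY model has a phase with power-law decay and no order \cite{FS}. When one direction in spin space is favoured, the symmetry to be broken is only $\bbZ/2\bbZ$, and a single Ising-like transition is expected. We prove that this transition is sharp.

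\paragraph{The axial transition.}
Let $N\in\{2,3\}$. Spins $S_x=(S^0_x,\dots,S^{N-1}_x)$ take values in the unit sphere of $\mathbb R^N$. We call $S^0$ the \emph{axial} component. Fix nonnegative couplings $\bJ=(J;J_1,J_2)$, with the convention that $J_2=0$ and $S^2=0$ when $N=2$. For a finite set $\Lambda$ of vertices, consider the probability measure whose density, with respect to independent uniform spins on $\Lambda$, is proportional to
\[
\exp\Big(\sum_{xy\in E}J\,S^0_xS^0_y+J_1\,S^1_xS^1_y+J_2\,S^2_xS^2_y\Big).
\]
For the \emph{free} measure $\langle\cdot\rangle^{\rm f}_\Lambda$, the set $E$ consists of the edges with both endpoints in $\Lambda$. For the \emph{plus} measure $\langle\cdot\rangle^+_\Lambda$, it consists of the edges meeting $\Lambda$, and the spins outside $\Lambda$ equal $(1,0,\dots,0)$. This is the XY model if $N=2$ and the Heisenberg model if $N=3$. Set
\[
m_n(\bJ)=\langle S^0_o\rangle^+_{\Lambda_n},\qquad m(\bJ)=\lim_{n\to\infty}m_n(\bJ),\qquad
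J_c=J_c(J_1,J_2)=\inf\{J\ge0:m(\bJ)>0\}.
\]
We will see that the limit exists, that it is nondecreasing in $J$, and that $J_c\in(0,\infty]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\in\{2,3\}$ and $J_1,J_2\ge0$.
\begin{enumerate}
\item If $J<J_c$, there is $c>0$ such that $m_n(\bJ)\le e^{-cn}$ for all $n\ge0$.
\item For every $L\ge1$ there is $c=c(D,L)>0$ such that $m(\bJ)\ge c\,(J-J_c)$ whenever $J_c\le J\le L$ and $J_1,J_2\le L$.
\item If $\max(J_1,J_2)\le J<J_c$, there are $c,C>0$ such that every infinite-volume limit of free or plus measures satisfies
\[
|\langle S^i_xS^i_y\rangle|\le Ce^{-c\,d(x,y)}\qquad\text{for all }x,y\text{ and all }i.
\]
\end{enumerate}
\end{theorem}

On $\bbZ^2$, order at low temperature for any easy-axis anisotropy goes back to \cite{Mal,KPV,FL}. At the other end, the isotropic planar Heisenberg model was recently shown to have exponential decay at every temperature \cite{OAI,DHY}, and Pei \cite{Pei} showed that this persists under a small anisotropy. We refer to \cite{GM} for the expected phase diagram of the anisotropic model. These results leave a gap between the region where exponential decay is known and the region where order is known. To our knowledge, an intermediate phase had not been excluded for any of these models with a nonzero transverse coupling, even on $\bbZ^2$. Theorem~\ref{thm:main} excludes it on every transitive graph.

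\paragraph{Sharpness in the temperature.}
Cooling the system increases all couplings at once, and the transverse ones compete with the axial one. For strong enough anisotropy the axial coupling wins.

\begin{theorem}\label{thm:temp}
Fix $\bJ$ with $J>J_1+J_2$, and let $\beta_c=\inf\{\beta\ge0:m(\beta\bJ)>0\}\in(0,\infty]$.
\begin{enumerate}
\item For $\beta<\beta_c$, the bounds in items 1 and 3 of Theorem~\ref{thm:main} hold for the couplings $\beta\bJ$.
\item If $\beta_c<\infty$, there is $c>0$ such that $m(\beta\bJ)\ge c(\beta-\beta_c)$ for $\beta\in[\beta_c,\beta_c+1]$.
\end{enumerate}
\end{theorem}

For $N=2$ the hypothesis is just $J>J_1$, so every anisotropic XY ferromagnet is covered. For the Heisenberg model with couplings $(\beta\lambda;\beta,\beta)$ it reads $\lambda>2$. When $1<\lambda<2$ we do not know that $m$ is monotone in $\beta$. For $1<\lambda\le2$ we only obtain the following.

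\begin{corollary}\label{cor:ae}
Let $N=3$. For all but countably many $\lambda\ge1$ the following holds for Lebesgue-almost every $\beta$. At the couplings $(\beta\lambda;\beta,\beta)$, either $m>0$, or the bounds in items 1 and 3 of Theorem~\ref{thm:main} hold.
\end{corollary}

\paragraph{Application to isotropic models.}

\begin{corollary}\label{cor:iso}
Consider the isotropic XY or Heisenberg model, with all $N$ couplings equal to $\beta$. Suppose that the two-point function of some infinite-volume limit of free or plus measures does not decay exponentially. Then there is $c>0$ such that, for every $\varepsilon\in(0,1]$, raising the axial coupling to $\beta+\varepsilon$ gives $m\ge c\,\varepsilon$.
\end{corollary}

In particular, a two-fold anisotropy of any strength orders the planar XY model throughout its Berezinskii--Kosterlitz--Thouless phase. This agrees with the renormalization-group analysis of \cite{JKKN}. The corollary does not say whether the isotropic model itself is ordered, so it does not settle sharpness for the isotropic models on $\bbZ^3$.

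\paragraph{Other models.}
The argument uses the second Griffiths inequality for the model formed by the $N-1$ transverse components. This is the only reason for the restriction $N\le3$ in the first two items of Theorem~\ref{thm:main}.

\paragraph{Organization.}
Section~\ref{sec:osss} proves Theorem~\ref{thm:OSSS}. Section~\ref{sec:main} proves the first two items of Theorem~\ref{thm:main}. The third item, Theorem~\ref{thm:temp} and the corollaries are proved in Section~\ref{sec:rest}.

\section{Proof of Theorem~\ref{thm:OSSS}}\label{sec:osss}

We use the sequential encoding by uniform variables and the interpolation of \cite[Section 2]{DRT}. What changes is the estimate of one step of the interpolation. We compute that step exactly, which reduces it to the following one-dimensional inequality.

\begin{lemma}\label{lem:1d}
Let $M\ge1$. Let $\nu$ be a probability measure on $[0,1]$ that is supported on $\{0,1\}$ or has a density bounded by $M$. For every bounded nondecreasing $g$,
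\[
\iint|g(x)-g(x')|\,d\nu(x)\,d\nu(x')\le 4M\,\Cov_\nu(g(x),x).
\]
\end{lemma}

\begin{proof}
Both sides are integrals over $\ell$ of the same expressions for $\one_{g>\ell}$. We may therefore assume that $g=\one_H$, where $H$ is an interval with right endpoint $1$ and $q=\nu(H)\in(0,1)$. The left side is $2q(1-q)$, and the covariance is $q(1-q)\big(\nu[x\,|\,H]-\nu[x\,|\,H^c]\big)$. In the binary case the last factor equals $1$. Otherwise let $s$ be the left endpoint of $H$. The bound on the density gives $\nu[x\,|\,H]\ge s+\frac q{2M}$ and $\nu[x\,|\,H^c]\le s-\frac{1-q}{2M}$. So the last factor is at least $\frac1{2M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OSSS}]
Let $e$ be an ordering of $I$ whose initial segments are admissible, and let $u\in(0,1)^n$. Define $x=\Phi_e(u)$ inductively: $x_{e_s}$ is the $u_s$-quantile of the law of $X_{e_s}$ under $\mu^{\xi}$, where $\xi=x_{e_{[s-1]}}$. By (b), $x_{e_s}$ is a nondecreasing function of $u_s$ and of the earlier values. By (a), $\Phi_e$ maps the uniform measure to $\mu$.

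Let $U$ and $V$ be independent sequences of i.i.d.\ uniform variables, and let $\cF_s=\sigma(U_{[s]},V_{[s]})$. Run the tree, producing the value at step $s$ from $U_s$ by the rule above. This gives an ordering $e$, a time $\tau$ and a configuration $X=\Phi_e(U)$. The index $e_s$ and the event $\{s\le\tau\}$ are determined by $U_{[s-1]}$. For $0\le k\le n$ set
\[
W^k_s=\begin{cases}U_s&\text{if }k<s\le\tau,\\ V_s&\text{otherwise,}\end{cases}
\qquad\qquad Y^k=\Phi_e(W^k).
\]

Let $Y$ be $X$ or one of the $Y^k$. We claim that for every bounded measurable $h$ and every $s$,
\begin{equation}\label{eq:mart}
\bbE[h(Y)\,|\,\cF_s]=\mu^{\xi}[h],\qquad\text{where }\xi=Y_{e_{[s]}}.
\end{equation}
This is clear for $s=n$. The uniform variable used at step $s$ is $U_s$ or $V_s$, and the choice between them is $\cF_{s-1}$-measurable. Hence, given $\cF_{s-1}$, the value $Y_{e_s}$ has the law of $X_{e_s}$ under $\mu^{\xi'}$, where $\xi'=Y_{e_{[s-1]}}$. So (a) takes us from $s$ to $s-1$, which proves the claim.

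In particular $X$ has law $\mu$. Given $U$, the configuration $Y^n=\Phi_e(V)$ has law $\mu$, so it is an independent copy of $X$. Also $f(Y^0)=f(X)$ by the definition of $\tau$, and $Y^k=Y^{k-1}$ for $k>\tau$. Since $f$ takes values in $[0,1]$,
\begin{equation}\label{eq:tele}
\Var_\mu(f)\le\tfrac12\,\bbE|f(Y^n)-f(Y^0)|\le\tfrac12\sum_{k=1}^n\bbE\big[\,|f(Y^k)-f(Y^{k-1})|\,\one_{k\le\tau}\big].
\end{equation}

Fix $k$ and work on the event $\{k\le\tau,\ e_k=i\}$, which is determined by $U_{[k-1]}$. The configurations $Y^k$ and $Y^{k-1}$ have a common restriction $\xi$ to $e_{[k-1]}$. Given $\cF_{k-1}$, the values $Z=Y^k_i$ and $Z'=Y^{k-1}_i$ are independent, and each has the law $\nu$ of $X_i$ under $\mu^\xi$.

After step $k$ the two configurations use the same uniform variables. Hence $Z\ge Z'$ implies $Y^k\ge Y^{k-1}$, and $Z\le Z'$ implies $Y^k\le Y^{k-1}$. So $f(Y^k)-f(Y^{k-1})$ is nonnegative in the first case and nonpositive in the second, and which case occurs is $\cF_k$-measurable. Let $g(x)=\mu^{(\xi,x)}[f]$, a nondecreasing function. By \eqref{eq:mart},
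\[
\bbE\big[\,|f(Y^k)-f(Y^{k-1})|\ \big|\ \cF_k\big]=|g(Z)-g(Z')|.
\]
Lemma~\ref{lem:1d} and (a) now give
\[
\bbE\big[\,|f(Y^k)-f(Y^{k-1})|\ \big|\ \cF_{k-1}\big]\le4M\,\Cov_\nu(g(x),x)=4M\,\Cov_{\mu^\xi}(f,X_i).
\]

Finally, fix $U_{[k-1]}$ and average over $V_{[k-1]}$. Then $\xi$ is distributed as the marginal of $\mu$ on $e_{[k-1]}$, and it is an increasing function of $V_{[k-1]}$. Both $\mu^\xi[f]$ and $\mu^\xi[X_i]$ increase with $\xi$, so their covariance is nonnegative by Harris' inequality. By the law of total covariance, the average of $\Cov_{\mu^\xi}(f,X_i)$ is therefore at most $\Cov_\mu(f,X_i)$. We insert this in \eqref{eq:tele} and use $\sum_k\mathbb P[k\le\tau,e_k=i]=\delta_i$.
\end{proof}

\begin{remark}
When all variables are binary, Lemma~\ref{lem:1d} holds with $2$ in place of $4M$. Taking every set admissible then recovers \cite[Theorem 1.1]{DRT}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}, items 1 and 2}\label{sec:main}

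Throughout this section all couplings are at most $L$, and $M=e^{2DL}$. Exchanging the transverse components if needed, we assume $J_1\ge J_2$. We use three classical facts.

\smallskip\noindent\emph{Ginibre's inequalities} \cite{Gin}. Let $\theta$ take values in $(\mathbb R/2\pi\bbZ)^\Lambda$ or in $\{0,\pi\}^\Lambda$. Let $\cC$ be the cone of nonnegative combinations of the functions $\cos(k\cdot\theta)$, $k\in\bbZ^\Lambda$. If the law of $\theta$ has density proportional to $e^h$ with $h\in\cC$, then $\langle g\rangle\ge0$ and $\Cov(g,g')\ge0$ for all $g,g'\in\cC$. Consequently, if $Z(s)=\int\exp(\sum_{xy}s_xs_yh_{xy})\,d\theta$ with $h_{xy}\in\cC$ and $s\ge0$, then
\begin{equation}\label{eq:grad}
\partial_{s_x}\log Z(s)=\sum_y s_y\langle h_{xy}\rangle_s\quad\text{is nondecreasing in }s,
\end{equation}
and so $Z(s\vee s')Z(s\wedge s')\ge Z(s)Z(s')$.

\smallskip\noindent\emph{The Holley--Preston criterion} \cite{Pre}. Let $\rho,\rho'$ be probability densities with respect to a product measure on $[0,1]^k$. If $\rho'(s\vee s')\rho(s\wedge s')\ge\rho(s)\rho'(s')$ for all $s,s'$, then $\rho'$ stochastically dominates $\rho$. If this condition holds with $\rho'=\rho$, then $\rho$ is \emph{associated}: increasing functions have nonnegative covariance.

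\smallskip\noindent\emph{The FK--Ising measure} \cite[Chapters 3 and 4]{Gri}. It is associated, it increases stochastically with the edge parameters $p_e$ and with the wiring, and it is dominated by Bernoulli percolation with parameters $p_e$.

\medskip
We now recall the random-cluster representation of the axial component. It goes back to Wolff \cite{Wol}. Its positivity properties for two and three components were studied in \cite{Cha,CC}. Fix $\Lambda$ and $\#\in\{{\rm f},+\}$. Let $B$ be the set of endpoints of edges of $E$ that lie outside $\Lambda$; it is empty when $\#={\rm f}$. A uniform spin can be written as
\[
S_x=(\sigma_xa_x,\;r_xu_x),\qquad a_x=\alpha(t_x),\qquad r_x=\sqrt{1-a_x^2},
\]
where $\sigma_x\in\{\pm1\}$, $t_x\in[0,1]$ and $u_x\in\mathbb S^{N-2}$ are independent and uniform. Here $\alpha(t)=t$ if $N=3$, and $\alpha(t)=\sin(\pi t/2)$ if $N=2$. In both cases $\alpha(t)\ge t$ and $0\le\alpha'\le2$. We set $t_x=1$ on $B$.

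Integrating out the transverse directions gives the factor
\[
Z_\perp(t)=\int\exp\Big(\sum_{xy\in E}r_xr_yh_{xy}\Big)\,du .
\]
If $N=3$ and $u_x=(\cos\theta_x,\sin\theta_x)$, then
\[
h_{xy}=\tfrac{J_1+J_2}2\cos(\theta_x-\theta_y)+\tfrac{J_1-J_2}2\cos(\theta_x+\theta_y).
\]
If $N=2$, then $h_{xy}=J_1u_xu_y$. In both cases $h_{xy}\in\cC$ and $|h_{xy}|\le L$.

For $e=xy$, set $w_e(0)=e^{-Ja_xa_y}$ and $w_e(1)=2\sinh(Ja_xa_y)$. Then $e^{Ja_xa_y\sigma_x\sigma_y}=w_e(0)+w_e(1)\one_{\sigma_x=\sigma_y}$. Define a probability measure on $[0,1]^\Lambda\times\{0,1\}^E$ by
\begin{equation}\label{eq:mu}
\mu^\#_\Lambda(dt,\omega)\ \propto\ Z_\perp(t)\,2^{k(\omega)}\prod_{e\in E}w_e(\omega_e)\,dt,
\end{equation}
where $k(\omega)$ counts the clusters of $\omega$ after the vertices of $B$ are identified. Given $t$, the configuration $\omega$ is FK--Ising with parameters $p_e=1-e^{-2Ja_xa_y}$. One recovers the law of the axial components by giving the sign $+$ to the clusters that meet $B$, and independent uniform signs to the others. Write $x\lr y$ if $x$ and $y$ are joined by an open path. Then
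\begin{equation}\label{eq:ES}
\langle S^0_x\rangle^+_\Lambda=\mu^+_\Lambda[a_x\one_{x\lr B}],\qquad
0\le\langle S^0_xS^0_y\rangle^\#_\Lambda\le\mu^\#_\Lambda[x\lr\{y\}\cup B].
\end{equation}

The index set for Theorem~\ref{thm:OSSS} is $I=\Lambda\cup E$, with variables $t_x$ and $\omega_e$. A set $A\cup F$, with $A\subset\Lambda$ and $F\subset E$, is declared admissible if all endpoints of the edges of $F$ lie in $A\cup B$.

\begin{lemma}\label{lem:mono}
The measure $\mu^\#_\Lambda$ has the following properties.
\begin{enumerate}
\item It is $\cA$-monotonic. Under each conditional law $\mu^\xi$, the field $t$ is associated, and each $t_x$ that is not fixed by $\xi$ has a density with values in $[1/M,M]$.
\item Suppose that $\Lambda'\subset\Lambda$ and that every edge of $\bbG$ meeting $\Lambda'$ belongs to $E$. Then $\mu^\#_\Lambda[f]\le\mu^+_{\Lambda'}[f]$ for every bounded increasing function $f$ of $t_{\Lambda'}$ and of the edges meeting $\Lambda'$.
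\end{enumerate}
\end{lemma}

\begin{proof}
Fix an admissible set $A\cup F$. Take $t_A\in[0,1]^A$, and a partition $\pi$ of $A\cup B$ in which $B$ lies in a single block. Let $\nu^{t_A,\pi}$ be the law on $(t_{\Lambda\setminus A},\omega_{E\setminus F})$ proportional to
\[
Z_\perp(t)\,2^{k_\pi(\omega)}\prod_{e\in E\setminus F}w_e(\omega_e)\,dt_{\Lambda\setminus A},
\]
where $k_\pi$ counts clusters after each block of $\pi$ is identified to a point. The factors $w_e$ with $e\in F$ depend only on $t_A$ and $\omega_F$. Hence the conditional law of \eqref{eq:mu} given $\xi=(t_A,\omega_F)$ is $\nu^{t_A,\pi}$, with $\pi$ generated by $B$ and the open edges of $F$. We take this as the definition of $\mu^\xi$ for every $\xi$, and (a) holds.

We claim that $\nu^{t_A,\pi}$ increases stochastically when $t_A$ increases and $\pi$ becomes coarser. Its $t$-marginal has density proportional to $Z_\perp(t)Z_\pi(t)$, where
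\[
Z_\pi(t)=\sum_\sigma\exp\Big(J\sum_{xy\in E\setminus F}a_xa_y\sigma_x\sigma_y\Big)
\]
and the sum is over the signs that are constant on each block of $\pi$.

By \eqref{eq:grad}, $Z_\perp$ satisfies the lattice inequality as a function of $r$. The map $t_x\mapsto r_x$ is decreasing, so it exchanges $\vee$ and $\wedge$, and $Z_\perp$ satisfies the lattice inequality as a function of $t$ too.

By \eqref{eq:grad} again, $\partial_{a_x}\log Z_\pi$ is nondecreasing in $a$. It also increases when $\pi$ becomes coarser, since wiring two vertices is the limit of adding a large ferromagnetic coupling between them. Integrate this gradient along the segment from $a\wedge a'$ to $a$, and along the parallel segment from $a'$ to $a\vee a'$. For $\pi'$ coarser than $\pi$, this gives
\[
Z_{\pi'}(t\vee t')\,Z_\pi(t\wedge t')\ge Z_\pi(t)\,Z_{\pi'}(t').
\]
The Holley--Preston criterion shows that the $t$-marginal is associated and increases with $(t_A,\pi)$. Given $t$, the edges form an FK--Ising model, which increases with $t$ and $\pi$. This proves the claim, and with it (b).

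Changing a single $t_x$ changes each of $\log Z_\perp$ and $\log Z_\pi$ by at most $DL$. So the density of $t_x$, given all the other coordinates of $t$, lies in $[1/M,M]$. Averaging gives the bound in item 1.

For item 2, take $A=\Lambda\setminus\Lambda'$ and let $F$ be the set of edges of $E$ that do not meet $\Lambda'$. By the claim, each conditional law is dominated by $\nu^{t_A,\pi}$ with $t_A\equiv1$ and $\pi$ a single block. For this choice $a=1$ and $r=0$ outside $\Lambda'$, and the measure is $\mu^+_{\Lambda'}$.
\end{proof}

The next lemma is the step that allows us to keep the continuous variables in Theorem~\ref{thm:OSSS}. It shows that the derivative in the axial coupling controls both kinds of covariance. For scalar spins, a comparison of this derivative with the edge covariances appears in \cite{PV}.

\begin{lemma}\label{lem:deriv}
Let $\mu=\mu^+_\Lambda$, and let $f(t,\omega)$ be bounded and increasing. Then $\partial_J\mu[f]\ge0$ for $J>0$. Moreover, there is $C=C(D,L)$ such that, for $\frac1{4D}\le J\le L$,
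\[
\sum_{x\in\Lambda}\Cov_\mu(f,t_x)+\sum_{e\in E}\Cov_\mu(f,\omega_e)\le C\,\partial_J\mu[f].
\]
\end{lemma}

\begin{proof}
For $e=xy$ write $z_e=a_xa_y$, which is almost surely positive. Differentiating \eqref{eq:mu} gives $\partial_J\mu[f]=\sum_e\Gamma_e$, where
\[
\Gamma_e=\Cov(f,R_e),\qquad R_e=\partial_J\log w_e(\omega_e)=-z_e+z_e\big(1+\coth(Jz_e)\big)\,\omega_e .
\]
The variable $R_e$ is not an increasing function of $(t,\omega)$, so we first condition on $t$. Let $\bar f(t)=\mu[f\,|\,t]$ and $c_e(t)=\langle\sigma_x\sigma_y\rangle_t$, the Ising correlation given $t$. Both are increasing in $t$. Ginibre's inequalities and the concavity of $\tanh$ give
\begin{equation}\label{eq:ce}
c_e\ge\tanh(Jz_e)\ge z_e\tanh J .
\end{equation}
The Ising partition function given $t$ is the sum over $\omega$ of the last two factors in \eqref{eq:mu}. Differentiating it in the coupling of $e$ gives $\mu[R_e\,|\,t]=z_ec_e$. Given $t$, the variable $R_e$ is affine in $\omega_e$ with slope at least $1/J$, and $\Cov(f,\omega_e\,|\,t)\ge0$. Therefore
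\begin{equation}\label{eq:split}
\Gamma_e\ \ge\ \tfrac1J\,\mu\big[\Cov(f,\omega_e\,|\,t)\big]+\Cov(\bar f,z_ec_e).
\end{equation}
Both terms are nonnegative, the second because $t$ is associated. This proves the first assertion. Below we use association in the following form: if $g-g'$ is increasing in $t$, then $\Cov(\bar f,g)\ge\Cov(\bar f,g')$.

\smallskip\noindent\emph{Vertices.} Let $x\in\Lambda$ be an endpoint of $e=xy$. By \eqref{eq:ce} and the monotonicity of $c_e$, the function $z_ec_e-\frac12z_e^2\tanh J$ is increasing in $t$. So
\[
\Gamma_e\ge\tfrac12\tanh J\cdot\Cov(\bar f,a_x^2a_y^2).
\]
Let $G(t_x)=\mu[f\,|\,t_x]$ and $H(t_x)=\mu[a_y^2\,|\,t_x]$. By Lemma~\ref{lem:mono}, both are nondecreasing, and $H\ge\frac1M\int_0^1\alpha^2\ge\frac1{3M}$. (If $y\in B$, then $H=1$.) The field $t$ is associated given $t_x$, and $a_x^2(H-\frac1{3M})$ is nondecreasing in $t_x$. Hence
\[
\Cov(\bar f,a_x^2a_y^2)\ge\Cov(G,a_x^2H)\ge\tfrac1{3M}\Cov\big(G,\alpha(t_x)^2\big).
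\]

It remains to replace $\alpha(t_x)^2$ by $t_x$. If $t$ is uniform on $[0,1]$ and $s\in(0,1)$, then $\Cov(\one_{t>s},t)=\frac12s(1-s)$, while
\[
\Cov\big(\one_{t>s},\alpha(t)^2\big)=\begin{cases}\frac13s(1-s)(1+s)&\text{if }N=3,\\[2pt] \frac1{2\pi}\sin(\pi s)&\text{if }N=2.\end{cases}
\]
In both cases this is at least $\frac13s(1-s)$, since $\sin(\pi s)\ge\pi s(1-s)$. So $\Cov(G,\alpha^2)\ge\frac23\Cov(G,t)$ under the uniform law, for every nondecreasing $G$. The covariance of two nondecreasing functions $G,g$ is the double integral of the nonnegative function $\frac12(G(t)-G(t'))(g(t)-g(t'))$. It therefore changes by a factor of at most $M^2$ between the uniform law and the law of $t_x$. Altogether,
\begin{equation}\label{eq:vertex}
\Gamma_e\ge\frac{\tanh J}{9M^5}\,\Cov(f,t_x).
\end{equation}

\smallskip\noindent\emph{Edges.} We have $\mu[\omega_e\,|\,t]=\frac12p_e(1+c_e)$, with $p_e=1-e^{-2Jz_e}$. The function $2Jz_e-p_e$ is nonnegative and increasing, so $(2Jz_e-p_e)(1+c_e)$ is increasing. Thus
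\[
\Cov(f,\omega_e)\le\mu\big[\Cov(f,\omega_e\,|\,t)\big]+J\,\Cov(\bar f,z_ec_e)+J\,\Cov(\bar f,z_e).
\]
By \eqref{eq:split}, the first two terms add up to at most $J\Gamma_e$. The function $2t_x+2t_y-z_e$ is increasing, so
\begin{equation}\label{eq:edge}
\Cov(f,\omega_e)\le J\Gamma_e+2J\big(\Cov(f,t_x)+\Cov(f,t_y)\big),
\end{equation}
where the term of an endpoint in $B$ vanishes. Summing \eqref{eq:vertex} and \eqref{eq:edge} proves the lemma.
\end{proof}

The last ingredient is an analytic lemma, which we quote after a shift of the variable.

\begin{lemma}[{\cite[Lemma 3.1]{DRT}}]\label{lem:DRT}
Let $(f_n)_{n\ge0}$ be a convergent, uniformly bounded sequence of nonnegative, nondecreasing, differentiable functions on $[b_0,b_1]$. Suppose that
\[
f_n'\ge\frac{n}{\sum_{k=0}^{n-1}f_k}\,f_n\qquad\text{for all }n\ge1.
\]
Then there is $b_*\in[b_0,b_1]$ with the following properties. For $b\in[b_0,b_*)$, there is $c_b>0$ such that $f_n(b)\le e^{-c_bn}$ for all large $n$. For $b\in(b_*,b_1]$, one has $\lim_nf_n(b)\ge b-b_*$.
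\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
Define
\[
\theta_n=\mu^+_{\Lambda_{2n}}[o\lr\partial\Lambda_n],\qquad
\Sigma_n=\sum_{k=0}^{n-1}\theta_k,\qquad
\theta_n^*=\mu^+_{\Lambda_n}[o\lr\partial\Lambda_{n+1}],
\]
so that $\theta_0=1$. By \eqref{eq:ES} and item 2 of Lemma~\ref{lem:mono}, the sequences $m_n$ and $\theta^*_n$ are nonincreasing, and $\theta^*_{2n}\le\theta_n\le\theta^*_{n-1}$ for $n\ge1$. So $\theta_n$ and $\theta^*_n$ have a common limit $\theta$. Since $t$ is associated and $\mu^+_{\Lambda_n}[a_o]\ge\frac1{2M}$, we also have
\begin{equation}\label{eq:mtheta}
\tfrac1{2M}\,\theta^*_n\le m_n\le\theta^*_n .
\end{equation}
By Lemma~\ref{lem:deriv}, all these quantities are nondecreasing in $J$.

The configuration $\omega$ is dominated by Bernoulli percolation with parameter $1-e^{-2J}$. This has two consequences. First, $\theta^*_n\le1-e^{-2DL}$ for all $n\ge 0$, and so $\theta_n\le1-e^{-2DL}$ for $n\ge1$. Second, if $J\le\frac1{4D}$, counting paths gives $\theta^*_n\le2^{-n-1}$. In particular $J_c\ge\frac1{4D}$, and item 1 holds for $J\le\frac1{4D}$. From now on, let $J\in[\frac1{4D},L]$.

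Fix $n\ge1$, and let $\mu=\mu^+_{\Lambda_{2n}}$ and $f=\one_{o\lr\partial\Lambda_n}$. As in \cite[Lemma 3.2]{DRT}, we use one decision tree for each $k\in\{1,\dots,n\}$, which explores the clusters of $\partial\Lambda_k$ inside $\Lambda_n$. It proceeds as follows, with ties broken by a fixed ordering.
\begin{itemize}
\item Read $t_x$ for all $x\in\partial\Lambda_k$, and mark these vertices.
\item Suppose that some unread edge $xy$, with both endpoints in $\Lambda_n$, has a marked endpoint $x$. Read $t_y$ if it is still unread, and then read $\omega_{xy}$. If the edge is open, mark $y$. Repeat this step as long as possible.
\item Stop; this is the time $\tau$. To complete the ordering, list the remaining vertices and then the remaining edges.
\end{itemize}
This tree is admissible. It determines $f$, since every path from $o$ to $\partial\Lambda_n$ meets $\partial\Lambda_k$. A vertex is read by time $\tau$ only if it or one of its neighbours is marked. An edge is read only if one of its endpoints is marked. So each revealment $\delta^{(k)}_i$ is at most a sum of $D+1$ or fewer terms $\mu[y\lr\partial\Lambda_k]$, over vertices $y\in\Lambda_n$ that depend only on $i$.

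For $y\in\Lambda_n$ and $0\le j\le n$, the ball $\Lambda_{2\lfloor j/2\rfloor}(y)$ is contained in $\Lambda_{2n}$. Item 2 of Lemma~\ref{lem:mono} and transitivity give $\mu[y\lr\partial\Lambda_j(y)]\le\theta_{\lfloor j/2\rfloor}$. Hence
\[
\sum_{k=1}^n\mu[y\lr\partial\Lambda_k]\le\sum_{k=1}^n\mu\big[y\lr\partial\Lambda_{|k-d(o,y)|}(y)\big]\le2\sum_{j=0}^n\theta_{\lfloor j/2\rfloor}\le4\Sigma_n .
\]
By Lemma~\ref{lem:mono}, Theorem~\ref{thm:OSSS} applies to each tree. The covariances in it are nonnegative. Summing over $k$ and using Lemma~\ref{lem:deriv}, we get
\[
n\,\theta_n(1-\theta_n)\le8M(D+1)\,\Sigma_n\Big(\sum_x\Cov_\mu(f,t_x)+\sum_e\Cov_\mu(f,\omega_e)\Big)\le8MC(D+1)\,\Sigma_n\,\partial_J\theta_n .
\]
Therefore there is $c_0=c_0(D,L)>0$ such that
\[
\partial_J\theta_n\ge c_0\,\frac n{\Sigma_n}\,\theta_n\qquad\text{on }[\tfrac1{4D},L].
\]

Apply Lemma~\ref{lem:DRT} to $f_n=\theta_n/c_0$. It gives a point $J_*$ such that $\theta_n$ decays exponentially for $J<J_*$, and $\theta\ge c_0(J-J_*)$ for $J_*<J\le L$. By \eqref{eq:mtheta}, $J_*=\min(J_c,L)$, and item 2 holds with $c=c_0/(2M)$.

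If $J<J_c$, choose $L>J$. Then $\theta^*_{2n}\le\theta_n$ decays exponentially. The sequence $\theta^*_n$ is nonincreasing and bounded away from $1$, so for some $c>0$,
\begin{equation}\label{eq:exp}
m_n\le\theta^*_n\le e^{-cn}\qquad\text{for all }n\ge0.
\end{equation}
This is item 1.
\end{proof}

\begin{remark}
Suppose that the uniform measure on the sphere is multiplied by a positive continuous function of $|S^0|$, for instance a single-ion term $e^{\Delta(S^0)^2}$. This affects only the constant $M$ in the proof. Items 1 and 2 therefore remain true, with constants that also depend on this function.
\end{remark}

\section{Proofs of Theorem~\ref{thm:main}, item 3, Theorem~\ref{thm:temp} and the corollaries}\label{sec:rest}

So far we have separated the axial component from the others. We now group it with one transverse component instead. The resulting inequalities are of the type found by Dunlop \cite{Dun} and by Kunz, Pfister and Vuillermot \cite{KPV}. We include the short proof.

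\begin{lemma}\label{lem:plane}
Assume that $J\ge\max(J_1,J_2)$, and let $1\le i\le N-1$. For the free and the plus measure on any finite $\Lambda$, and for $x,y\in\Lambda$,
\[
|\langle S^i_xS^i_y\rangle|\le\langle S^0_xS^0_y\rangle .
\]
Moreover, $(\partial_J+\partial_{J_i})\,m_n\ge0$ for every $n$.
\end{lemma}

\begin{proof}
Write $(S^0_x,S^i_x)=\rho_x(\cos\varphi_x,\sin\varphi_x)$, with $\rho=1$ and $\varphi=0$ on $B$. If $N=2$, then $\rho\equiv1$. If $N=3$, the remaining component is $\eta_x\sqrt{1-\rho_x^2}$ with $\eta_x=\pm1$. Under the uniform measure, $\rho_x$, $\varphi_x$ and $\eta_x$ are independent, and the last two are uniform.

Given $\rho$, the signs $\eta$ form a ferromagnetic Ising model independent of $\varphi$. The angles $\varphi$ have density proportional to
\[
\exp\Big(\sum_{xy\in E}\rho_x\rho_y\big[\tfrac{J+J_i}2\cos(\varphi_x-\varphi_y)+\tfrac{J-J_i}2\cos(\varphi_x+\varphi_y)\big]\Big).
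\]
The exponent belongs to $\cC$. Hence
\[
\langle S^0_xS^0_y\pm S^i_xS^i_y\rangle=\langle\rho_x\rho_y\cos(\varphi_x\mp\varphi_y)\rangle\ge0,
\]
which is the first claim.

For the second claim, note that
\[
(\partial_J+\partial_{J_i})\,m_n=\sum_{xy\in E}\Cov\big(\rho_o\cos\varphi_o,\ \rho_x\rho_y\cos(\varphi_x-\varphi_y)\big).
\]
Given $\rho$, each of these covariances is nonnegative, and both conditional means are increasing in $\rho$, by Ginibre's inequalities. With respect to a product measure, the density of $\rho$ is proportional to the product of the partition functions of $\varphi$ and of $\eta$. Each satisfies the lattice inequality by \eqref{eq:grad}; for the second we use that $\rho\mapsto\sqrt{1-\rho^2}$ is decreasing. So $\rho$ is associated, and the law of total covariance gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Let $d(x,y)=n+1\ge1$, and let $\Lambda$ contain $\Lambda_{n+1}(x)$. By \eqref{eq:ES}, item 2 of Lemma~\ref{lem:mono} and \eqref{eq:exp},
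\[
0\le\langle S^0_xS^0_y\rangle^\#_\Lambda\le\mu^\#_\Lambda[x\lr\partial\Lambda_{n+1}(x)]\le\theta^*_n\le e^{-cn}.
\]
Lemma~\ref{lem:plane} transfers this bound to the other components, and it passes to infinite-volume limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
Let $\kappa=J-J_1-J_2>0$, so that
\[
\bJ=\kappa\,(1;0,0)+J_1\,(1;1,0)+J_2\,(1;0,1).
\]
Moving in any of these three directions preserves the hypothesis of Lemma~\ref{lem:plane}. By that lemma and the monotonicity in the axial coupling, for $\beta<\beta'$,
\begin{equation}\label{eq:ray}
m(\beta'\bJ)\ \ge\ m\big(\beta J+(\beta'-\beta)\kappa;\ \beta J_1,\beta J_2\big)\ \ge\ m(\beta\bJ).
\end{equation}
So $m(\beta\bJ)$ is nondecreasing in $\beta$. It vanishes for $\beta J\le\frac1{4D}$, hence $\beta_c>0$.

If $\beta<\beta_c$, choose $\beta'\in(\beta,\beta_c)$. The middle term of \eqref{eq:ray} vanishes, so
\[
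\beta J<\beta J+(\beta'-\beta)\kappa\le J_c(\beta J_1,\beta J_2).
\]
Items 1 and 3 of Theorem~\ref{thm:main} then apply to $\beta\bJ$.

If $\beta_c<\beta<\beta'\le\beta_c+1$, then $m(\beta\bJ)>0$, so $\beta J\ge J_c(\beta J_1,\beta J_2)$. Apply item 2 of Theorem~\ref{thm:main} to the middle term of \eqref{eq:ray}, with $L=\max\{1,(\beta_c+1)J\}$. This gives $m(\beta'\bJ)\ge c\kappa(\beta'-\beta)$, where $c$ does not depend on $\beta$ or $\beta'$. Letting $\beta\downarrow\beta_c$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ae}]
The function $m$ is a limit of continuous functions and is nondecreasing in $J$. So $\beta\mapsto J_c(\beta,\beta)$ is Borel. The sets $E_\lambda=\{\beta>0:J_c(\beta,\beta)=\beta\lambda\}$ are measurable and pairwise disjoint, so only countably many of them have positive Lebesgue measure. For $\beta>0$ outside $E_\lambda$, either $\beta\lambda>J_c(\beta,\beta)$ and $m>0$, or $\beta\lambda<J_c(\beta,\beta)$ and items 1 and 3 of Theorem~\ref{thm:main} apply.
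\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
Keep the transverse couplings equal to $\beta$. By item 3 of Theorem~\ref{thm:main}, the hypothesis forces $\beta\ge J_c$. Item 2, with $L=\beta+1$, then gives $m\ge c(\beta+\varepsilon-J_c)\ge c\varepsilon$ at axial coupling $\beta+\varepsilon$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABF} M.~Aizenman, D.~J.~Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47, 1987.

\bibitem{CC} M.~Campbell and L.~Chayes. The isotropic $O(3)$ model and the Wolff representation. \emph{J. Phys. A} 31, 1998.

\bibitem{Cha} L.~Chayes. Discontinuity of the spin-wave stiffness for the two-dimensional XY model. \emph{Comm. Math. Phys.} 197, 1998.

\bibitem{DHY} J.~Ding, F.~Huang and P.~Yang. Exponential decay for the two-dimensional Heisenberg model. arXiv:2611.04908.

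\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 2019.

\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343, 2016.

\bibitem{Dun} F.~Dunlop. Correlation inequalities for multicomponent rotators. \emph{Comm. Math. Phys.} 49, 1976.

\bibitem{EHL} D.~van Engelenburg, L.~Heeney and M.~Lis. Double cluster swapping for spin models: Pfaffian relations and sharpness. arXiv:2609.01362.

\bibitem{FL} J.~Fr\"ohlich and E.~H.~Lieb. Phase transitions in anisotropic lattice spin systems. \emph{Comm. Math. Phys.} 60, 1978.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer. The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. \emph{Comm. Math. Phys.} 81, 1981.

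\bibitem{GM} C.~Garban and N.~de Montgolfier. Small perturbations of the $2d$ classical Heisenberg model. arXiv:2610.16824.

\bibitem{Gin} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16, 1970.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{GKP} T.~S.~Gunaratnam, D.~Krachun and C.~Panagiotis. Existence of a tricritical point for the Blume--Capel model on $\bbZ^d$. arXiv:2210.13394.

\bibitem{JKKN} J.~V.~Jos\'e, L.~P.~Kadanoff, S.~Kirkpatrick and D.~R.~Nelson. Renormalization, vortices, and symmetry-breaking perturbations in the two-dimensional planar model. \emph{Phys. Rev. B} 16, 1977.

\bibitem{KPV} H.~Kunz, C.-E.~Pfister and P.-A.~Vuillermot. Inequalities for some classical spin vector models. \emph{J. Phys. A} 9, 1976.

\bibitem{Mal} V.~A.~Malyshev. Phase transitions in classical Heisenberg ferromagnets with arbitrary parameter of anisotropy. \emph{Comm. Math. Phys.} 40, 1975.

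\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. \emph{FOCS}, 2005.

\bibitem{OAI} OpenAI. Exponential decay in two-dimensional classical $O(n)$ models. Preprint, 2026.

\bibitem{PV} C.~Panagiotis and W.~Veitch. Subcritical sharpness for real-valued spin models. arXiv:2605.31344.

\bibitem{Pei} Y.~R.~Pei. The massive phase of the two-dimensional Heisenberg model is stable under small anisotropy. arXiv:2611.01532.

\bibitem{Pre} C.~J.~Preston. A generalization of the FKG inequalities. \emph{Comm. Math. Phys.} 36, 1974.

\bibitem{Wol} U.~Wolff. Collective Monte Carlo updating for spin systems. \emph{Phys. Rev. Lett.} 62, 1989.

\end{thebibliography}

\end{document}
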